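\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{introTheorem}{Theorem \ref{thm_main}}
\newtheorem*{introCorollary}{Corollary \ref{cor_triplet}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
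\newcommand{\cO}{\mathcal{O}}
\newcommand{\Wh}{\mathrm{Wh}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\title{Twisted modules for irregular connections:\\ Triplet and Feigin--Tipunin algebras at arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feigin and Lentner twisted the symplectic fermions by an $\sl_2$-connection with a double pole and semisimple leading term. They showed that the simple twisted module is a direct sum of Virasoro Whittaker modules. We prove such a decomposition for every triplet algebra, every irregular connection, ramified or not, and every twisted module.

\medskip
More generally, we treat the Feigin--Tipunin algebra $\W_p(\g)$ for simply-laced $\g$ and $p\geq\max(2,h^\vee-1)$, twisted by an isoclinic connection of any positive slope. The category of all twisted modules is equivalent to a category of twisted modules of a lattice vertex algebra, and in particular semisimple. We list its simple objects and decompose them into irreducible universal Whittaker modules of the principal W-algebra.
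\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Twisted modules and Whittaker modules}

If a Lie group $G$ acts on a vertex algebra, then each $G$-connection $\nabla$ on the formal punctured disc gives a category $\cC_\nabla$ of twisted modules. This was proposed by Feigin and Lentner \cite{FL22,FL24,FL25} and made into a general definition by Iwane \cite{Iw26}. Iwane also proves that a regular singularity yields the logarithmic twisted modules for the monodromy. For irregular singularities one wants to know what the twisted modules are, and how they decompose under the $G$-invariant subalgebra.

The main theorem of \cite{FL24} answers the second question in one case. Take the symplectic fermions and an $\sl_2$-connection of slope $1$ (called Poisson order $1$ there) with semisimple leading term. Then the simple twisted module is a direct sum of Virasoro Whittaker modules, indexed by $\Z$. The proof uses that the twisted modes form a Clifford algebra, together with a $q$-series identity.

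The even part of the symplectic fermions is $\W_2(\sl_2)$, the first of the Feigin--Tipunin algebras $\W_p(\g)$ \cite{FT10,Sug21}. Each of these carries an action of the adjoint group of $\g$, and the invariants form a principal W-algebra. In general there is no Clifford presentation to work with. For ramified connections there is a further obstacle: the Weyl group symmetry of $\W_p(\g)$ does not extend to the lattice vertex algebra in which $\W_p(\g)$ is defined. We handle both points by showing that, after an irregular twist, the two algebras have the same completion and all their modules are continuous.

Several ideas below have precedents. Whittaker modules of the Virasoro algebra and their irreducibility are studied in \cite{OW09,LGZ11}. For integer order, their realization by a free field with a polar shift appears in \cite{GT12}. Restrictions of such modules to subalgebras of free field algebras are treated in \cite{Ta20,ALPY19}, and for the W-algebra of $\sl_3$ in \cite{AY26}. That a shift gives the W-algebra generators linear leading terms is the mechanism behind the Airy structures of \cite{BBCCN18}. Lattice sums of Virasoro modules are interpreted as twisted triplet modules in \cite{BGS26}. Our use of vectors of minimal depth imitates Moy--Prasad theory \cite{MP94}. The main new point is that \emph{every} twisted module comes from free fields, also in the ramified case.

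\subsection{Content of this article}

Section \ref{sec_def} fixes the setting. The Lie algebra $\g$ is simple and simply-laced, with Cartan subalgebra $\h$, root lattice $Q$, weight lattice $P$ and Coxeter number $h^\vee$. We assume $p\geq\max(2,h^\vee-1)$. Following \cite{JY23}, a connection is \emph{isoclinic of slope $r>0$} if, after adjoining a root of the coordinate $t$, it is gauge equivalent to
$$\partial_t-a,\qquad a=b\,t^{-1-r}+\text{less singular terms},$$
where $a$ takes values in $\h$ and $b$ is regular. This includes all connections with a pole of order at least two and regular semisimple leading coefficient. For $\sl_2$ it includes all irregular connections \cite{BV83}. There is a unique Weyl group element $w$ with $wb=e^{2\pi ir}b$. Let $\pi$ be the orthogonal projection onto $\h^w$, and define a positive integer $k_w$ by
\begin{equation}\label{eq_defect}
k_w^2=\big[\,Q\cap(1-w)\h\;:\;Q\cap(1-w)p^{-1}P\,\big].
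\end{equation}

Section \ref{sec_free} collects formulas in the free field realization. Section \ref{sec_rep} classifies the twisted modules. We first read off the most singular terms of the W-algebra fields from a two-point function. From this we deduce that every twisted module is continuous for a $t$-adic valuation, in which $\W_p(\g)$ is dense in the lattice vertex algebra. Finally we bring the Galois action on the completion into linear form.

Section \ref{sec_W} contains the main result. Here $\Wh(a)$ is the universal Whittaker module whose eigenvalues are the most singular coefficients of the basic invariant polynomials evaluated on $a$, see Definition \ref{def_Wh}. Modules are subject to no grading or finiteness assumption.

\begin{introTheorem}
Let $\nabla$ be isoclinic of slope $r>0$, with normal form $\partial_t-a$ as in Lemma~\ref{lm_normal}. The category of $\nabla$-twisted $\W_p(\g)$-modules is semisimple, and its simple objects $M_\lambda$ are indexed by $\lambda\in(P/pQ)^w$. There is $\eta_0\in\h^w$ such that, over the principal W-algebra,
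$$M_\lambda\cong\bigoplus_{\eta\in\pi(\lambda+pQ)}\Wh\Big(a+\frac{\eta+\eta_0}{t}\Big)^{\oplus k_w}.$$
These Whittaker modules are irreducible and pairwise non-isomorphic.
\end{introTheorem}

For $\sl_2$ no hypothesis other than irregularity remains.

\begin{introCorollary}
Let $p\geq2$ and let $\nabla$ be any irregular $\sl_2$-connection. Every $\nabla$-twisted module of the triplet algebra $\W_p(\sl_2)$ is a direct sum of simple ones. For integer slope there are $2p$ simple modules, and each is a direct sum of irreducible Virasoro Whittaker modules indexed by $\Z$. Otherwise there are two simple modules, and each is a single irreducible Whittaker module.
\end{introCorollary}

Section \ref{sec_examples} gives the eigenvalues explicitly and recovers the theorem of \cite{FL24} as the case $p=2$, $r=1$. The bound $p\geq h^\vee-1$ enters only through the results quoted in Section \ref{sec_FT}. In rank at least two we do not treat all irregular connections:

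\begin{problem}
Suppose that $b$ is not regular. Is $\cC_\nabla$ equivalent to a category of twisted modules for the Feigin--Tipunin algebra of the Levi subalgebra centralizing the irregular part of $\nabla$?
\end{problem}

\section{Definitions}\label{sec_def}

\subsection{The Feigin--Tipunin algebra}\label{sec_FT}

Let $G$ be the adjoint group of $\g$, with maximal torus $H$ and Weyl group $W$. We identify $\h$ with its dual by the form with $(\alpha,\alpha)=2$ for all roots. Real parts refer to $Q\otimes\mathbb R$. Let $Q_+$ be the set of dominant elements of $Q$, and $E_\lambda$ the simple $G$-module of highest weight $\lambda\in Q_+$.

Let $\V=\bigoplus_{\mu\in Q}\F_\mu$ be the lattice vertex algebra of $Q$ with the form $p(\ ,\ )$, and let $T$ be its translation operator. The Fock module $\F_\mu$ is generated by $e^\mu$, and
$$[h_m,h'_n]=pm(h,h')\delta_{m+n,0},\qquad h_0e^\mu=p(h,\mu)e^\mu,\qquad Te^\mu=\mu_{-1}e^\mu.$$
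The \emph{level} is the grading in which $e^\mu$ has degree $0$ and $h_{-n}$ has degree $n$. We use the conformal vector $\omega=\frac1{2p}\sum_h h_{-1}h-\frac{p-1}{p}T\rho$, where $h$ runs over an orthonormal basis. On $\F_\mu$ the conformal weight is the level plus $\Delta_\mu=\frac p2(\mu,\mu)+(p-1)(\mu,\rho)$.

The Feigin--Tipunin algebra $\U=\W_p(\g)\subset\V$ is the joint kernel of the short screening operators. We use the following published facts.
\begin{enumerate}[(F1)]
\item $\U$ is simple, and $G$ acts on it by automorphisms fixing $\omega$. The weight spaces are $\U_\mu=\U\cap\F_\mu$. The Chevalley generator $f_i$ acts by $e^{-\alpha_i}_{(0)}$. See \cite[Main Theorem]{Sug21} and \cite[Theorem 1.1]{Sug23}.
\item $\W=\U^G\subset\F_0$ is the Miura image of the principal W-algebra at level $p-h^\vee$ \cite{Sug21}. So it is freely generated by elements $S_1=\omega,S_2,\dots,S_l$ of weights $d_i$. Modulo terms containing some $h_{-n}$ with $n\geq2$, they are free generators $I_1,\dots,I_l$ of $\C[\h]^W$.
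\item $\U=\bigoplus_{\lambda\in Q_+}E_\lambda\otimes\T_\lambda$, and $e^\lambda$ is a highest weight vector for $G$. The $\W$-module $\T_\lambda\cong\W e^\lambda$ is the Drinfeld--Sokolov reduction of the Weyl module induced from $E_\lambda$ at the dual level $1/p-h^\vee$ \cite[Theorem 1.2]{Sug23}.
\item There are homogeneous $\phi_k\in\T_\lambda$, $1\leq k\leq\dim E_\lambda$, such that the ordered monomials in the $S_{i(-n)}$, $n\geq1$, applied to the $\phi_k$, form a basis of $\T_\lambda$. Indeed, reduction commutes with passing to the associated graded module \cite[Section 4]{Ar15}. For the Weyl module the latter is $\C[J_\infty\g^*]\otimes E_\lambda$, whose reduction is free of rank $\dim E_\lambda$ over $\operatorname{gr}\W$ by Kostant's slice theorem.
\item Let $n=(\mu,\alpha_i)\geq0$. The kernel of $f_i^{n+1}$ on $\F_\mu$ is generated from $e^\mu$ by the operators $h_{-k}$ with $h\perp\alpha_i$ and $L^{(i)}_{-k}$, for $k\geq1$. Here $L^{(i)}$ is the Virasoro field of $\frac1{4p}(\alpha_i)_{-1}\alpha_i-\frac{p-1}{2p}T\alpha_i$. These operators commute with $f_i$. This is a statement in rank one, see \cite{AM08} or the case $\sl_2$ of \cite{Sug21,Sug23}.
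\end{enumerate}
We fix a basis $\epsilon_j$ of $E_\lambda$ consisting of vectors of weights $\mu_j$.

\subsection{Twisted modules}

Let $K=\C((t))$ and $F=\C((t^{1/N}))$. A subscript $K$ or $F$ denotes extension of scalars. A connection $\nabla=\partial_t+A$ with $A\in\g_F$ acts on $\U_F$ as a derivation preserving conformal weights. Hence
$$Y_\nabla(u,x)=Y(e^{x\nabla}u,x)$$
makes $\U_F$ a vertex algebra over $\C$, with translation operator $T+\nabla$. On the right, $Y$ is extended $F$-bilinearly.

\begin{definition}
Let $A\in\g_K$. A \emph{$\nabla$-twisted $\U$-module} is a module $M$ over the vertex algebra $(\U_K,Y_\nabla)$ such that $Y_M(fu,z)=f(z)Y_M(u,z)$ for $f\in K$. These modules form the category $\cC_\nabla$.
\end{definition}

Restricted to $\U\subset\U_K$, the Jacobi identity of such a module is the twisted Jacobi identity of \cite{Iw26}. So the two definitions agree. The subalgebra $\W$ acts on $M$ without twist.

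\subsection{Gauge transformations}

An element $g\in G(F)$ is an isomorphism from $Y_\nabla$ to $Y_{g\nabla g^{-1}}$, and it is the identity on $\W_F$. Let $\gamma$ be the automorphism $t^q\mapsto e^{2\pi iq}t^q$.

\begin{lemma}\label{lm_normal}
Let $\nabla$ be isoclinic. For suitable $N$ there is $g\in G(F)$ such that
$$g\nabla g^{-1}=\partial_t-a,\quad a\in t^{-1}\h[t^{-1/N}],\qquad \theta:=g\gamma g^{-1}=\dot w\gamma,$$
with a constant $\dot w\in N_G(H)$. Its image $w\in W$ satisfies $w\gamma(a)=a$. If $r\in\Z$, we may take $\dot w=1$ and $N=1$.
\end{lemma}
\begin{proof}
Terms of $a$ of order $>-1$ can be removed by an element of $H(F)$. The operator $\theta=g\gamma(g)^{-1}\gamma$ commutes with $\partial_t-a$. Since $b$ is regular and $r>0$, the horizontal sections of $\partial_t-\operatorname{ad}a$ in $\g_F$ are the constants in $\h$. So $g\gamma(g)^{-1}=\tau\dot w$ with $\tau\in H(F)$, and $a-w\gamma(a)=\tau'\tau^{-1}$.

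The left side has only terms of order $\leq-1$, and the right side only terms of order $\geq-1$. Thus $\tau$ is a constant times $t^\nu$, where $\nu=(1-w)\operatorname{Res}a$ is rational. Write $\nu=(1-w)\nu'$ with $\nu'$ rational, and replace $g$ by $t^{-\nu'}g$. Then $\tau$ becomes constant. If $r\in\Z$, then $wb=b$, so $w=1$. As $\theta$ has finite order, $\dot w=e^{2\pi i\nu''}$ with $\nu''$ rational, and we replace $g$ by $t^{\nu''}g$.
\end{proof}

From now on $\U_F$ carries $Y_\nabla$ for $\nabla=\partial_t-a$. Twisted modules are then $K$-linear modules over $\cA=\U_F^\theta$, and $\U_F=\cA\otimes_KF$.

Both $Y_\nabla$ and $Y_\partial:=Y_{\partial_t}$ make sense on all of $\V_F$. For $u$ of weight $\mu$ they are related by
\begin{equation}\label{eq_Pi}
Y_\partial(u,x)=\Pi_\mu(x)\,Y_\nabla(u,x),\qquad \Pi_\mu(x)=\exp\int_t^{t+x}(\mu,a).
\end{equation}
Let $\Sigma_a$ be the $F$-linear substitution $h_{-n-1}\mapsto h_{-n-1}+\frac1{n!}(h,\partial_t^na)$, $n\geq0$, which fixes all $e^\mu$. Conjugation by $\Sigma_a$ adds $(h,a(t+x))$ to $h(x)$ and multiplies $Y(e^\mu,x)$ by $\Pi_\mu(x)$. So, for any $a\in\h_F$, it is an isomorphism
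$$\Sigma_a:(\V_F,Y_{\partial_t-a})\longrightarrow(\V_F,Y_\partial).$$
We always equip $\V_F$ with $Y_\partial$ and embed $\U_F$ into it by $\Sigma_a$.

\section{Free field formulas}\label{sec_free}

\subsection{Constant shifts}

For $c\in\h$ let $\chi_c:\V\to\C$ substitute $h_{-1}\mapsto(h,c)$, $h_{-n}\mapsto0$ for $n\geq2$, and $e^\mu\mapsto1$. Thus $\chi_c=\chi_0\circ\Sigma_c$, and $\chi_0$ takes the coefficient of level zero. For $u\in\F_\mu$ and $n\geq1$ we have
\begin{equation}\label{eq_chi}
\chi_c(S_{i(-n)}u)=\delta_{n,1}I_i(c)\chi_c(u),\qquad \chi_c(Tu)=(\mu,c)\chi_c(u).
\end{equation}

\begin{lemma}\label{lm_matrix}
If $c$ is regular, the square matrix $\big(\chi_c(\epsilon_j\otimes\phi_k)\big)_{j,k}$ is invertible.
\end{lemma}
\begin{proof}
We have $\Sigma_c(S_i)=I_i(c)+dI_i(c)+(\text{level}\geq2)$, and the gradients $dI_i(c)$ form a basis of $\h$. Let $\mathcal M$ be a $\W$-submodule of a finite sum of Fock modules. Applying the modes of $S_i-I_i(c)$ shows that the components of lowest level of the elements of $\Sigma_c\mathcal M$ span a Heisenberg submodule.

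First take $\mathcal M=\epsilon\otimes\T_\lambda$ for a weight vector $\epsilon\neq0$. Fock modules are simple, so $\chi_c(\epsilon\otimes\T_\lambda)\neq0$. Next take the diagonal image of $\T_\lambda$ in $\bigoplus_j\F_{\mu_j}$. The level zero part of the resulting Heisenberg submodule is the image of
$$\T_\lambda\to E_\lambda^*,\qquad \phi\mapsto\chi_c(-\otimes\phi).$$
It is stable under the zero modes, so it is a sum of subspaces of weight spaces. No nonzero weight vector annihilates it, so it is all of $E_\lambda^*$. By (F4) and \eqref{eq_chi} it is spanned by the images of the $\phi_k$.
\end{proof}

\begin{corollary}\label{cor_eigen}
Let $c\in\h$ be arbitrary. Let $\chi\neq0$ be a linear map from $\T_\lambda$ to a vector space, with $\chi(S_{i(-n)}\phi)=\delta_{n,1}I_i(c)\chi(\phi)$ for $n\geq1$ and $\chi(T\phi)=\kappa\chi(\phi)$. Then $\kappa=(\mu,c)$ for a weight $\mu$ of $E_\lambda$.
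\end{corollary}
\begin{proof}
Expanding $T\phi_k$ in the basis (F4) gives a matrix $\Theta(c)$, polynomial in $c$, such that $\chi(T\phi_k)=\sum_{k'}\Theta_{kk'}(c)\chi(\phi_{k'})$. So $\kappa$ is an eigenvalue of $\Theta(c)$. For regular $c$, Lemma \ref{lm_matrix} and \eqref{eq_chi} give a basis of eigenvectors with eigenvalues $(\mu_j,c)$. This determines the characteristic polynomial for all $c$.
\end{proof}

\begin{lemma}\label{lm_extremal}
Let $\nu\in W\lambda$, and let $u_\nu\neq0$ have weight $\nu$ in the $G$-module generated by $e^\lambda$. Up to a nonzero constant,
$$\chi_c(u_\nu)=\prod_{\alpha>0,\ (\nu,\alpha)<0}(\alpha,c)^{-(p-1)(\nu,\alpha)}.$$
\end{lemma}
\begin{proof}
This is clear for $\nu=\lambda$. We pass from $\nu$ to $s_i\nu$, where $n=(\nu,\alpha_i)>0$. Consider the functionals $\chi_c\circ f_i^n$ and $\chi_{s_ic}$ on $\F_\nu$. Precomposition with an operator from (F5) multiplies both by the same scalar. It is $(h,c)$ for $h_{-1}$, $-\frac n2(\alpha_i,c)$ for $L^{(i)}_{-1}$, $(\alpha_i,c)^2/4p$ for $L^{(i)}_{-2}$, and zero otherwise. Hence
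$$\chi_c\circ f_i^n=\chi_c(f_i^ne^\nu)\,\chi_{s_ic}\qquad\text{on }\ker f_i^{n+1}\supset\W u_\nu.$$
The vector $f_i^ne^\nu$ has level $(p-1)n$ and involves only modes of $\alpha_i$. So the factor is a constant times $(\alpha_i,c)^{(p-1)n}$. The constant is nonzero, because $f_i^n\W u_\nu=\W u_{s_i\nu}$ is not killed by $\chi_c$ for regular $c$, by Lemma \ref{lm_matrix}. Since $s_i$ permutes the positive roots other than $\alpha_i$, the formula for $s_i\nu$ follows.
\end{proof}

Let $u_j$ be a weight basis of the $G$-module generated by $e^\lambda$. Let $u^j$ be the dual basis of the $G$-module generated by $e^{-w_0\lambda}$. All these vectors have conformal weight $\Delta_\lambda$. By invariance,
$$\Gamma_\lambda(x)=x^{2\Delta_\lambda}\sum_jY(u_j,x)u^j$$
lies in $\W[[x]]$, and its coefficient of $x^k$ has conformal weight $k$.

\begin{lemma}\label{lm_twopoint}
We have $\chi_c(\Gamma_\lambda(y))=\sum_\kappa e^{\kappa y}q_\kappa(y)$, a finite sum with Laurent polynomials $q_\kappa$. Suppose that $\Re(\zeta c)$ is dominant for some $\zeta\in\C^\times$, and that every root orthogonal to $\Re(\zeta c)$ is orthogonal to $\lambda$. Then $q_{(\lambda,c)}\neq0$.
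\end{lemma}
\begin{proof}
For $u\in\F_\mu$ and $u'\in\F_{-\mu}$ we have
$$\chi_c(Y(u,y)u')=e^{(\mu,c)y}\chi_0\big(Y(\Sigma_cu,y)\Sigma_cu'\big).$$
The last factor is a Laurent polynomial whose coefficient of $y^{-p(\mu,\mu)}$ is $\pm\chi_c(u)\chi_c(u')$. Every weight $\mu\neq\lambda$ of $E_\lambda$ satisfies $\mu\leq\lambda-\alpha_i$ for some $i$ with $(\lambda,\alpha_i)>0$. Hence $\Re\zeta(\mu,c)<\Re\zeta(\lambda,c)$. So only the pair $e^\lambda,u_{-\lambda}$ contributes to $q_{(\lambda,c)}$, and $\chi_c(u_{-\lambda})\neq0$ by Lemma \ref{lm_extremal}.
\end{proof}

\subsection{Valuations}

For $s\geq0$ define a valuation on $\V_F$ by
$$v_s\Big(\sum f_ku_k\Big)=\min_k\big(\ord f_k-(1+s)\Delta(u_k)\big),$$
where the $u_k\in\V$ are linearly independent and of conformal weight $\Delta(u_k)$. From $(fu)_{(n)}=\sum_{k\geq0}\frac1{k!}(\partial_t^kf)\,u_{(n+k)}$ we get
\begin{equation}\label{eq_product}
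v_s(u_{(n)}u')\geq v_s(u)+v_s(u')+(1+s)(n+1).
\end{equation}
For $s>0$ the terms with $k>0$ satisfy the strict inequality. We write $u\equiv u'$ if $u-u'$ has larger valuation than $u$. A family is \emph{orthogonal} if the valuation of each linear combination is the minimum over its terms. A linear map $\ell$ to a space of series in $t$ is \emph{bounded} for $v$ if $\ord\ell(u)\geq v(u)-C$ for some constant $C$. On $\U_F$ we write $v_s$ for $v_s\circ\Sigma_a$.

If $u\in\F_\mu$ has level $n$, then the level $k$ part of $\Sigma_au$ has order at least $-(1+r)(n-k)$. Its coefficient in this order is the level $k$ part of $\Sigma_bu$. Terms involving a derivative of $a$ have order at least $r$ above this bound. Put
$$X_i=S_i-I_i(a)\in\W_K,\qquad h^i=dI_i(b).$$
Here $I_i(a)\in K$ because $w\gamma(a)=a$. The $h^i$ form a basis of $\h$, and we obtain
\begin{equation}\label{eq_X}
t^{(1+r)(d_i-1)}\,\Sigma_aX_i\equiv
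\begin{cases}h^i&\text{for }v_s,\ 0<s<r,\\ h^i+\mathrm{const}/t&\text{for }v_0.\end{cases}
\end{equation}

Let $0<s<r$ and consider
$$\Phi_\lambda:\T_{\lambda,F}\to\bigoplus_j\F_{\mu_j,F},\qquad\phi\mapsto\big(\Sigma_a(\epsilon_j\otimes\phi)\big)_j.$$
On the $j$-th summand we use the valuation $v_s-(r-s)\Delta_{\mu_j}$, and on the sum the minimum of these. Let $v_s'$ be its pullback to $\T_{\lambda,F}$. For $\lambda=0$ we have $v'_s=v_s$.

\begin{lemma}\label{lm_dense}
The ordered monomials in the $X_{i(-n)}$, $n\geq1$, applied to the $\phi_k$, form a basis of $\T_{\lambda,F}$ that is orthogonal for $v_s'$. The map $\Phi_\lambda$ has dense image. In particular, $\Sigma_a\U_{\mu,F}$ is dense in $\F_{\mu,F}$, and $\Sigma_a\W_F$ is dense in $\F_{0,F}$.
\end{lemma}
\begin{proof}
The monomials form a basis by (F4), since $X_{i(-n)}-S_{i(-n)}$ is a scalar in $K$. By \eqref{eq_X}, the leading term of $\Phi_\lambda(X_{i_1(-n_1)}\cdots X_{i_q(-n_q)}\phi_k)$ is, up to a power of $t$,
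$$h^{i_1}_{-n_1}\cdots h^{i_q}_{-n_q}\Big(\chi_b(\epsilon_j\otimes\phi_k)\,t^{(1+r)\Delta_{\mu_j}}e^{\mu_j}\Big)_j.$$
By Lemma \ref{lm_matrix} these terms form a basis of the associated graded space over $\C[t^{\pm1/N}]$. This proves orthogonality. Subtracting a leading term raises the valuation by at least $\min(s,r-s,1/N)$, so density follows by successive approximation. Finally, every $\mu\in Q$ is a weight of some $E_\lambda$.
\end{proof}

Let $M$ be a vector space, and let $A(x)=\sum_kA_kx^k$ be a Laurent series whose coefficients are Laurent series over $M$ in a fixed root of $t$. We say that $A$ has \emph{growth $\leq s$} if $\ord A_k\geq-(1+s)k-C$ for some $C$.

\begin{lemma}\label{lm_exp}
Let $\sigma\geq r$ be rational. Put $b_\sigma=b$ if $\sigma=r$, and $b_\sigma=0$ otherwise. Let $A$ have growth $\leq s$, where $s<\sigma$. After substituting $x=yt^{1+\sigma}$, the coefficient of each power of $t$ in $\Pi_\mu(x)A(x)$ lies in $e^{(\mu,b_\sigma)y}M[y^{\pm1}]$.
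\end{lemma}
\begin{proof}
After the substitution, the coefficient of $y^k$ has order at least $(\sigma-s)k-C$ in $A$, and at least $\sigma k-r$ in $\log\Pi_\mu$. Both bounds tend to infinity with $k$. The only term of order $\leq0$ in $\log\Pi_\mu$ is $(\mu,b_\sigma)y$.
\end{proof}

We will combine this with the fact that the sum of the spaces $e^{\kappa y}M[y^{\pm1}]$, $\kappa\in\C$, is direct.

\section{Structure of twisted representations}\label{sec_rep}

\subsection{An estimate}

Let $M\in\cC_\nabla$ and $m\in M$. We extend $u\mapsto Y_M(u,t)m$ from $\cA$ to an $F$-linear map
$$\ell_m:\U_F\to M((t^{1/N})).$$
It satisfies $\ell_m((T+\nabla)u)=\partial_t\ell_m(u)$. For $Z\in\cA$ and $n\geq1$, the commutator formula and the normally ordered product read
\begin{align}
\ell_{Z_{(k)}m}(u)&=Z_{(k)}\ell_m(u)-\sum_{j\geq0}\tbinom kj t^{k-j}\ell_m(Z_{(j)}u),\label{eq_comm}\\
\ell_m(Z_{(-n)}u)&=\sum_{k\leq-n}\tbinom{-k-1}{n-1}t^{-k-n}Z_{(k)}\ell_m(u)+\sum_{k\geq0}\tbinom{-k-1}{n-1}t^{-k-n}\ell_{Z_{(k)}m}(u).\label{eq_normord}
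\end{align}
The last sum is finite. Together with $Y_\nabla(fZ,x)=f(t+x)Y_\nabla(Z,x)$, this shows that
\begin{equation}\label{eq_growth}
\ell_m(Y_\nabla(u,x)u')\text{ has growth }\leq0\text{ for all }u,u'\in\U_F.
\end{equation}

Moreover, $\ell_m$ is injective on $\U$ if $m\neq0$. Indeed, by locality a field that kills $m$ kills the submodule generated by $m$. So the kernel of $\ell_m$ on $\cA$ is an ideal, and the kernel on $\U_F$ is its $F$-span. This span is stable under $Y(u,x)=Y_\nabla(e^{-x\nabla}u,x)$. It therefore meets $\U$ in a proper ideal, which is zero by (F1).

Fix a weight vector $\epsilon\in E_\lambda$, and restrict $\ell_m$ to $\epsilon\otimes\T_{\lambda,F}\cong\T_{\lambda,F}$. We treat two cases at once.
\begin{enumerate}[(I)]
\item $\sigma>0$, $Z_i=S_i$, $\beta_i=(1+\sigma)d_i$, and $v(f\phi)=\ord f-(1+\sigma)\Delta(\phi)$ for homogeneous $\phi\in\T_\lambda$.
\item $0<\sigma<r$, $Z_i=X_i$, $\beta_i=(1+r)d_i-(r-\sigma)$, and $v=v'_\sigma$.
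\end{enumerate}
In both cases the ordered monomials in the $Z_{i(-n)}$, applied to the $\phi_k$, are an orthogonal basis. Also
$$v(Z_{i(j)}u)\geq v(u)-\beta_i+(1+\sigma)(j+1),$$
with equality when $Z_{i(j)}$ extends an ordered monomial $u$ to a longer one. We call the vectors $Z_{i(k)}m$ with $k+1>\beta_i$ the \emph{tails} of $m$. Only finitely many are nonzero. Put $\bar Z_i=Z_{i(\beta_i-1)}$, which we read as zero if $\beta_i\notin\Z$.

\begin{lemma}\label{lm_estimate}
\begin{enumerate}[a)]
\item If $\ell_{m'}$ is bounded for every tail $m'$ of $m$, then $\ell_m$ is bounded.
\item Suppose that all tails vanish and that $\ord\ell_m\geq v-C$ holds on the $\phi_k$. Then it holds on $\T_{\lambda,F}$. Moreover, for $n\geq1$ the three series
$$\ell_m(Z_{i(-n)}u),\qquad\delta_{n,1}t^{-\beta_i}\bar Z_i\ell_m(u),\qquad\delta_{n,1}t^{-\beta_i}\ell_{\bar Z_im}(u)$$
agree up to terms of order $>v(u)-\beta_i-(1+\sigma)(n-1)-C$.
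\end{enumerate}
For $\lambda=0$ this holds in every $\W$-module.
\end{lemma}
\begin{proof}
Choose $C$ such that $\ord\ell_m\geq v-C$ on the $\phi_k$, and $\ord\ell_{m'}\geq v-C+k+1-\beta_i$ for each tail $m'=Z_{i(k)}m$. We prove $\ord\ell_m\geq v-C$ on ordered monomials $Z_{i(-n)}u$, by induction on their top conformal weight.

Insert \eqref{eq_comm} into \eqref{eq_normord} for $0\leq k\leq\beta_i-1$, and put $B=v(u)-\beta_i-(n-1)-C$. Three kinds of terms occur.
\begin{itemize}
\item The terms with tails have order $\geq B$.
\item The terms $t^{-k-n}Z_{i(k)}\ell_m(u)$ with $k\leq\beta_i-1$ have order $\geq B+(\beta_i-1-k)$.
\item The terms $t^{-j-n}\ell_m(Z_{i(j)}u)$ with $j\geq0$ have order $\geq B+\sigma(j+1)$. Here the induction applies, since $Z_{i(j)}u$ is a combination of monomials of smaller weight.
\end{itemize}
As $B=v(Z_{i(-n)}u)-C+\sigma(n-1)$, the bound follows. The same estimates now hold for every $u$. If the tails vanish, equality can only come from $n=1$, $k=\beta_i-1$. This proves b).
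\end{proof}

\subsection{The most singular terms}

For the rest of this section we fix $s=r-\frac1{2N}$. Then $0<s<r$, and $v_s$ takes values in $\frac1{2N}\Z$.

\begin{lemma}\label{lm_leading}
Every nonzero $M\in\cC_\nabla$ contains a vector $m\neq0$ whose tails in case (II), with $\sigma=s$, vanish.
\end{lemma}
\begin{proof}
\emph{Step 1: minimal depth.} Let $M[\sigma]$ be the space of vectors whose tails in case (I) vanish. It is nonzero for large $\sigma$, and it depends only on the integer parts of the $(1+\sigma)d_i$. So there is a smallest $\sigma\geq r$ with $M[\sigma]\neq0$, and it is rational.

Apply Lemma \ref{lm_estimate} b) with $\lambda=0$ and $C=0$. Taking $u=S_j$ shows that the $\bar S_i$ preserve $M[\sigma]$ and commute on it. So $R=\C[\h]^W$ acts on $M[\sigma]$ by $I_i\mapsto\bar S_i$. Let $S\in\W$ have weight $k$, and let $m\in M[\sigma]$. The lemma and \eqref{eq_chi} also show that $\ell_m(S)$ has order at least $-(1+\sigma)k$. Its coefficient in this order is obtained by applying the polynomial $c\mapsto\chi_c(S)$, an element of $R$, to $m$.

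\emph{Step 2: an upper bound.} Let $0\neq m\in M[\sigma]$, and let $c\in\h$ be a zero of the annihilator of $m$ in $R$. Choose a functional $m^*$ on $M$ with $m^*(Im)=I(c)$ for all $I\in R$. By \eqref{eq_Pi},
$$\ell_m(\Gamma_\lambda(x))=x^{2\Delta_\lambda}\sum_j\Pi_{\mu_j}(x)\,\ell_m\big(Y_\nabla(u_j,x)u^j\big).$$
Substitute $x=yt^{1+\sigma}$, take the coefficient of $t^0$, and apply $m^*$. By Step 1 the left side gives $\chi_c(\Gamma_\lambda(y))$. By \eqref{eq_growth} and Lemma \ref{lm_exp} the right side lies in $\sum_je^{(\mu_j,b_\sigma)y}\C[y^{\pm1}]$. So, whenever $c,\zeta,\lambda$ are as in Lemma \ref{lm_twopoint},
\begin{equation}\label{eq_upper}
(\lambda,c)=(\mu,b_\sigma)\quad\text{for some weight }\mu\text{ of }E_\lambda.
\end{equation}

We may replace $c$ by any Weyl conjugate. For given $\zeta$, make $\Re(\zeta c)$ dominant. Then \eqref{eq_upper} gives $(\lambda,\Re\zeta c)\leq|\lambda|\,|\Re\zeta b_\sigma|$. The allowed $\lambda$ approximate the direction of $\Re\zeta c$, so
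\begin{equation}\label{eq_norm}
|\Re\zeta c|\leq|\Re\zeta b_\sigma|\qquad\text{for all }\zeta\in\C^\times.
\end{equation}
Next choose $\zeta$ such that $c$ and $\Re\zeta c$ are orthogonal to the same roots. Apply \eqref{eq_upper} to $\lambda=|P/Q|\,\varpi_i$, for the fundamental weights $\varpi_i$ with $(\alpha_i,c)\neq0$. This leaves finitely many possibilities for $c$. Hence $Rm$ is finite-dimensional, and we may assume that $\bar S_im=I_i(c)m$ for all $i$.

If $\sigma>r$, then $c=0$ by \eqref{eq_norm}. Then $m\in M[\sigma']$ for slightly smaller $\sigma'$, a contradiction. So $\sigma=r$.

\emph{Step 3: a lower bound.} Let $\epsilon\in E_\lambda$ have weight $\nu\in W\lambda$. On $\epsilon\otimes\T_\lambda$ the map $\ell_m$ is nonzero, and it is bounded by Lemma \ref{lm_estimate} in case (I). Let $C$ be the best constant. For homogeneous $\phi$, let $\chi(\phi)$ be the coefficient of $t^{-(1+r)\Delta(\phi)-C}$ in $\ell_m(\epsilon\otimes\phi)$. Then $\chi\neq0$, and Lemma \ref{lm_estimate} b) gives $\chi(S_{i(-n)}\phi)=\delta_{n,1}I_i(c)\chi(\phi)$. For $u\in\U_\nu$ we have $\ell_m(Tu)=(\partial_t+(\nu,a))\ell_m(u)$, so $\chi(T\phi)=(\nu,b)\chi(\phi)$. By Corollary \ref{cor_eigen}, $(\nu,b)=(\mu,c)$ for a weight $\mu$ of $E_\lambda$.

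Let $b^+$ and $c^+$ be the dominant conjugates of $\Re\zeta b$ and $\Re\zeta c$. A suitable choice of $\nu$ gives $(\lambda,b^+)\leq(\lambda,c^+)$ for all $\lambda\in Q_+$. Hence $(b^+,b^+)\leq(b^+,c^+)$. Since $|c^+|\leq|b^+|$ by \eqref{eq_norm}, we get $b^+=c^+$.

Thus $\Re\zeta c\in W\Re\zeta b$ for all $\zeta$. One element of $W$ serves for two values of $\zeta$ that are independent over $\mathbb R$, so $c\in Wb$. It follows that $\ord\ell_m(X_i)>-(1+r)d_i$. The two sides differ by at least $1/N>r-s$, which is the claim.
\end{proof}

\subsection{Continuity}

Lemma \ref{lm_estimate} controls one isotypic component at a time. The next lemma makes the bounds uniform in $\lambda$.

\begin{lemma}\label{lm_uniform}
Let $M$ be a vector space and let $\ell:\U_F\to M((t^{1/2N}))$ be $F$-linear. Assume that
\begin{enumerate}[a)]
\item $\ell$ is bounded for $v'_s$ on each $\epsilon_j\otimes\T_{\lambda,F}$;
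\item $\ell(Y_\nabla(u,x)u')$ has growth $\leq s$ for all $u,u'$.
\end{enumerate}
Then $\ell$ is bounded for $v_s$ on each weight space $\U_{\nu,F}$.
\end{lemma}
\begin{proof}
Let $\cO_{\mu,\nu}\subset\C[G]$ consist of the functions with $f(\tau g\tau')=\mu(\tau)f(g)\nu(\tau')$ for $\tau,\tau'\in H$. Put $\cO_\mu=\bigoplus_\nu\cO_{\mu,\nu}$. Define
$$\Phi:\U_F\to\bigoplus_\mu\cO_\mu\otimes\F_{\mu,F},\qquad\Phi(u)(g)=\Sigma_a(gu),$$
and write $\Phi^\mu$ for its components. The target is a vertex subalgebra of $\C[G]\otimes\V_F$. By the Peter--Weyl theorem it is a direct sum of blocks, one for each $\lambda$ and each basis vector of $E_\lambda$, and $\Phi$ is the direct sum of the corresponding maps $\Phi_\lambda$. By a) and Lemma \ref{lm_dense}, $\ell=\tilde\ell\circ\Phi$ for a linear map $\tilde\ell$ that is bounded on each block.

Let $u$ have weight $\nu$. Since $G$ preserves $Y_\partial$, applying \eqref{eq_Pi} twice gives
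$$\ell(Y_\nabla(u,x)u')=\sum_\mu\Pi_{\mu-\nu}(x)\,\tilde\ell\big(Y_\partial(\Phi^\mu u,x)\Phi u'\big).$$
The left side has growth $\leq s$ by b). So does each factor $\tilde\ell(\cdots)$, by \eqref{eq_product}, because the product of two blocks meets only finitely many blocks. Fix $\mu_0$ with $(\mu_0-\nu,b)\neq0$. By Lemma \ref{lm_exp} with $\sigma=r$, the terms with $(\mu-\mu_0,b)=0$ sum to zero. Dividing by $\Pi_{\mu_0-\nu}$ gives
\begin{equation}\label{eq_separated}
\sum_{(\mu-\mu_0,b)=0}\Pi_{\mu-\mu_0}(x)\,\tilde\ell\big(Y_\partial(\Phi^\mu u,x)\Phi u'\big)=0.
\end{equation}
For these $\mu$ we have $\ord(\mu-\mu_0,a)>-1-s$, so $\Pi_{\mu-\mu_0}$ has growth $\leq s$. By \eqref{eq_product}, each coefficient of \eqref{eq_separated} is therefore continuous in $\Phi u$ and $\Phi u'$, as long as these stay in fixed blocks. By density we may replace them by $f\otimes u_1$ and $f'\otimes u_2$, for any $f\in\cO_{\mu_0,\nu}$, $f'\in\cO_{\mu'}$, $u_1\in\F_{\mu_0}$ and $u_2\in\F_{\mu'}$. The coefficients of the series $Y(u_1,x)u_2$ span $\F_{\mu_0+\mu'}$. Hence $\tilde\ell$ vanishes on $ff'\otimes\F_{\mu_0+\mu',F}$.

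Let $J\subset\C[G]$ be the ideal generated by the $\cO_{\mu,\nu}$ with $(\mu-\nu,b)\neq0$. We have shown that $\tilde\ell$ kills $(J\cap\cO_\mu)\otimes\F_{\mu,F}$. The vector field $g\mapsto bg-gb$ acts on $\cO_{\mu,\nu}$ by the scalar $(\mu-\nu,b)$. So $J$ is the ideal of its zero scheme, the centralizer of $b$. This group scheme is reduced, as we are in characteristic zero, and it equals $H$.

In particular, $J$ contains every $f\in\cO_\mu$ with $f(1)=0$. Fix $f_\nu\in\cO_\nu$ with $f_\nu(1)=1$. Since $\Phi(u)(1)=\Sigma_au$, we get $\ell(u)=\tilde\ell(f_\nu\otimes\Sigma_au)$ for all $u\in\U_{\nu,F}$. The right side is bounded.
\end{proof}

Let $\widehat\F_\mu$ be the completion of $\F_{\mu,F}$ for $v_s$, and put $\widehat\V=\bigoplus_\mu\widehat\F_\mu$. Limits in $\widehat\V$ are always taken inside a finite sum of weight spaces. By \eqref{eq_product} all $n$-th products extend to $\widehat\V$. By Lemma \ref{lm_dense}, $\U_F$ is dense in it.

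\begin{corollary}\label{cor_cont}
\begin{enumerate}[a)]
\item For every $M\in\cC_\nabla$ and $m\in M$, the map $\ell_m$ is bounded for $v_s$ on each weight space.
\item $\theta$ extends to a continuous semilinear automorphism of $\widehat\V$. It maps $\widehat\F_\mu$ to $\widehat\F_{w\mu}$ and preserves $v_s$ on $\widehat\F_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
a) The vectors with this property form a submodule $M'$, by \eqref{eq_comm} and \eqref{eq_product}. Suppose that $M'\neq M$. Lemma \ref{lm_leading}, applied to $M/M'$, gives $m\notin M'$ whose tails in case (II) lie in $M'$. For a tail $m'$ the map $\ell_{m'}$ is then also bounded for $v_s'$ on each $\epsilon_j\otimes\T_{\lambda,F}$. By Lemma \ref{lm_estimate} a) and \eqref{eq_growth}, $\ell_m$ satisfies the assumptions of Lemma \ref{lm_uniform}. So $m\in M'$, a contradiction.

b) The map $t^{-(1+s)L_0}$ embeds $(\V_F,v_s)$ isometrically into $\V((t^{1/2N}))$. So we can apply Lemma \ref{lm_uniform} to $\ell=\gamma^{-1}\Sigma_a\theta$. The orthogonal basis of Lemma \ref{lm_dense} is fixed by $\gamma$, so $\gamma$ preserves $v'_s$. As $\dot w$ acts only on $E_\lambda$, this gives assumption a). For $\lambda=0$ it also gives the claim on $\widehat\F_0$. Assumption b) follows from \eqref{eq_product}, because $\theta$ preserves $Y_\nabla$.
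\end{proof}

\subsection{Reduction to the lattice vertex algebra}

Let $\hat w$ be a lift of $w$ to an automorphism of $\V$ of finite order, as in \cite{BK04}. Thus $\hat w(h)=wh$ and $\hat w(e^\mu)=\pm e^{w\mu}$.

\begin{lemma}\label{lm_linear}
After enlarging $F$, and keeping $s$, there is a continuous $F$-linear automorphism $g$ of $\widehat\V$, with continuous inverse, which preserves each $\widehat\F_\mu$ and satisfies $g\theta g^{-1}=\hat w\gamma$. It preserves $v_0$ on $\widehat\F_0$, and $g(h)\equiv h+\mathrm{const}/t$ for $v_0$. If $r\in\Z$, we can take $g=1$ and $\hat w=1$.
\end{lemma}
\begin{proof}
For $r\in\Z$ we have $\theta=1$ by Lemma \ref{lm_normal}. The general case takes three steps.

\emph{Step 1: the linear part of $\theta$.} By \eqref{eq_X} we have $\Sigma_aX_i\equiv dI_i(a)$ for $v_s$. The $dI_i(a)$ form an orthogonal basis of $\h_F$, and they are fixed by $w\gamma$. Since $\theta$ fixes $\Sigma_aX_i$ and preserves $v_s$ on $\widehat\F_0$, we get $\theta(h)\equiv wh$ for $h\in\h$.

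The vector $\theta(e^\mu)$ is killed by $\theta(h)_{(n)}$ for $n>0$. So its leading term is killed by all $h_n$ with $n>0$. Hence $\theta(e^\mu)\equiv c_\mu\hat w(e^\mu)$, where $c_\mu\neq0$ is a monomial in $t^{1/N}$. The relation $e^\mu_{(-1-p(\mu,\nu))}e^\nu=\pm e^{\mu+\nu}$ gives $c_\mu c_\nu=c_{\mu+\nu}$.

For $\tau=\tau_0t^\nu$ with $\tau_0\in H$ and $\nu$ rational, let $\iota_\tau=\Sigma_{\nu/t}\circ\tau$. This is an automorphism of $(\V_F,Y_\partial)$, provided that $\tau\in H(F)$. We have shown that $\theta(u)\equiv\theta_0(u)$ on the generators $h$ and $e^\mu$, for some $\theta_0=\iota_\tau\hat w\gamma$. By \eqref{eq_product} the same holds on each $\widehat\F_\mu$.

\emph{Step 2: removing the nonlinear part.} For $k\geq1$, let $\cN_k$ be the group of $F$-linear automorphisms $g$ of $\widehat\V$ that preserve each $\widehat\F_\mu$ and satisfy $v_s(gu-u)\geq v_s(u)+k/2N$. The map $\theta_0$ changes $v_s$ by a constant on each weight space, so it normalizes $\cN_k$. By Step 1, $\theta\in\cN_1\theta_0$. Since $\theta^N=1$, we get $\theta_0^N\in\cN_1$. But $\theta_0^N$ has the form $\iota_{\tilde\tau}$, so $\theta_0^N=1$.

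Let $g\in\cN_k$ and $q\in\mathbb Q$. Then $g^q=\sum_j\binom qj(g-1)^j$ lies in $\cN_k$. Indeed, modulo any fixed valuation, its compatibility with a product is a polynomial identity in $q$, and it holds for positive integers. Also $g\mapsto g-1$ embeds $\cN_k/\cN_{k+1}$ into a vector space. So this quotient is a $\mathbb Q$-vector space, and $H^1(\Z/N,\cN_k/\cN_{k+1})=0$. By successive approximation there is $g_1\in\cN_1$ with $g_1\theta g_1^{-1}=\theta_0$.

Write $g_1(h)=h+c(h)+u(h)$, with $c(h)\in F$ and $u(h)$ of positive level. From $v_s(u(h))>-1-s$ we get $v_0(u(h))>-1$. In the same way $g_1(e^\mu)\equiv e^\mu$ for $v_0$. Apply $g_1$ to $e^\mu_{(-2)}1=\mu_{(-1)}e^\mu$, and use \eqref{eq_product} for $v_0$. This gives $\ord c(\mu)>-1$. So $g_1(h)\equiv h$ for $v_0$, and hence $g_1(u)\equiv u$ for $v_0$ on $\widehat\F_0$.

\emph{Step 3: removing $\tau$.} Conjugation by $\iota_{\tau_1}$ replaces $\tau$ by $\tau_1\tau\,w\gamma(\tau_1)^{-1}$. Since $\theta_0$ has finite order, $\nu$ lies in $(1-w)\h$. So it can be removed by some $\tau_1=t^{\nu'}$, with $\nu'$ rational. Next, $H=\exp(\h^w)\exp((1-w)\h)$, and a constant $\tau_1$ removes the second factor. There remains $\tau=e^{2\pi i\nu''}$ with $\nu''\in\h^w$. It commutes with $\hat w\gamma$, so it has finite order and $\nu''$ is rational. It is removed by $\tau_1=t^{\nu''}$.

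Each $\iota_{\tau_1}$ adds a multiple of $1/t$ to $h$ and preserves $v_0$ on $\widehat\F_0$. Composing these maps with $g_1$ gives $g$.
\end{proof}

We recall the twisted modules of $\V$ from \cite[Theorem 4.2 and Remark 4.4]{BK04}. For $\eta\in\h^w$, let $\mathbb F_\eta$ be the $w$-twisted Fock module on which $h_0$ acts by $(h,\eta)$ for $h\in\h^w$. The category of $\hat w$-twisted $\V$-modules is semisimple. Its simple objects $M_\lambda$ are indexed by the $w$-fixed classes in the discriminant group $P/pQ$. As twisted Heisenberg modules,
\begin{equation}\label{eq_BK}
M_\lambda\cong\bigoplus_{\eta\in\pi(\lambda+pQ)}\mathbb F_\eta^{\oplus k_w},
\end{equation}
where $k_w$ is the defect \eqref{eq_defect}.

\begin{theorem}\label{thm_equivalence}
The category $\cC_\nabla$ is equivalent to the category of $\hat w$-twisted $\V$-modules. The equivalence preserves underlying vector spaces, and $\W$ acts through $g\Sigma_a:\W\to\widehat\F_0$.
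\end{theorem}
\begin{proof}
By Lemmas \ref{lm_dense} and \ref{lm_linear}, and by averaging, both $g\Sigma_a\cA$ and $\cB=\V_F^{\hat w\gamma}$ are dense in $\widehat\V^{\hat w\gamma}$.

A $K$-linear $\cB$-module is the same as a $\hat w$-twisted $\V$-module. To see this, extend $Y_M$ linearly over $F$, and use the description of twisted modules by equivariance, locality and $n$-th products \cite{Bak16}. The modules $M_\lambda$ have a conformal grading that is bounded below. So for any vector $m$ of a $\hat w$-twisted module, $\ell_m$ is bounded on each weight space for $v_0$, and hence for $v_s$. For $\cA$-modules, boundedness for $v_s$ is Corollary \ref{cor_cont}.

Thus an action of either algebra extends by continuity to $\widehat\V^{\hat w\gamma}$. The Borcherds identity, applied to a fixed vector $m$, passes to the limit in each argument. Indeed, one side is a coefficient of $\sum_j\binom kjt^{k-j}\ell_m(u_{(n+j)}u')$, which converges uniformly by \eqref{eq_product}. The other side consists of products of two modes, and it is eventually constant along a convergent sequence. So the extension restricts to an action of the other algebra. By density the two constructions are mutually inverse and preserve morphisms.
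\end{proof}

\section{Structure as a W-algebra module}\label{sec_W}

\subsection{Whittaker modules}

Write $Y(S_i,z)=\sum_nS_{i,n}z^{-n-d_i}$, and put $n_i=r(d_i-1)$.

\begin{definition}\label{def_Wh}
Let $\tilde a=a+\eta/t$ with $\eta\in\h^w$, and expand $I_i(\tilde a)=\sum_nI_{i,n}(\tilde a)\,t^{-n-d_i}$. A \emph{Whittaker vector of type $\tilde a$} in a $\W$-module is a vector $m\neq0$ with
$$S_{i,n}m=I_{i,n}(\tilde a)\,m\qquad\text{for all }i\text{ and all }n\geq n_i.$$
The \emph{universal Whittaker module} $\Wh(\tilde a)$ is the universal $\W$-module generated by such a vector.
\end{definition}

For $\sl_2$ this is the Virasoro module induced from a character of the span of the $L_n$, $n\geq r$.

\begin{lemma}\label{lm_Wh}
There is $\eta_0\in\h^w$ such that $\mathbb F_\eta\cong\Wh(a+(\eta+\eta_0)/t)$ for all $\eta\in\h^w$, where $\W$ acts through $g\Sigma_a$. These $\W$-modules are irreducible and pairwise non-isomorphic. The ordered monomials in the $S_{i,n}$ with $n<n_i$, applied to the Whittaker vector, form a basis.
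\end{lemma}
\begin{proof}
The image of $\W_K$ is dense in $\widehat\F_0^{\hat w\gamma}$. So $\W$ and the twisted Heisenberg algebra have the same submodules and homomorphisms on the modules $\mathbb F_\eta$. This proves that they are irreducible and distinct.

By \eqref{eq_X} and Lemma \ref{lm_linear} there are constants $\kappa_i$ such that
$$g\Sigma_aX_i\equiv t^{-(1+r)(d_i-1)}(h^i+\kappa_i/t)\qquad\text{for }v_0.$$
On $\mathbb F_\eta$, the mode $u_{(k)}$ of an element $u\in\widehat\F_0$ raises the level by at most $-v_0(u)-k-1$. Therefore
\begin{equation}\label{eq_modes}
S_{i,n}=I_{i,n}(a)+h^i_{n-n_i}+\kappa_i\delta_{n,n_i}+(\text{terms raising the level by less than }n_i-n).
\end{equation}
The element $t^{-n_i}h^i$ is fixed by $w\gamma$. So the $h^i_{n-n_i}$, $n\in\Z$, are a basis of the twisted Heisenberg modes, and the $h^i$ with $n_i\in\Z$ are a basis of $\h^w$. Define $\eta_0$ by $(h^i,\eta_0)=\kappa_i$ for these $i$. For $n\geq n_i$, Taylor expansion gives
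$$I_{i,n}\big(a+(\eta+\eta_0)/t\big)=I_{i,n}(a)+\delta_{n,n_i}(h^i,\eta+\eta_0).$$
By \eqref{eq_modes}, the top vector of $\mathbb F_\eta$ is thus a Whittaker vector of the asserted type. For $n<n_i$ the leading terms in \eqref{eq_modes} are the creation operators. This gives the basis.

It remains to prove universality. Let $m$ be a Whittaker vector of the same type in any $\W$-module. Its tails in case (II) vanish for all $0<\sigma<r$. Lemma \ref{lm_estimate} b) gives $\ord\ell_m\geq v_\sigma$ on $\W_F$, and in the limit $\ord\ell_m\geq v_0$. By \eqref{eq_comm}, $\ell_{m'}$ is bounded for $v_s$ for all $m'\in\W m$. As in Theorem \ref{thm_equivalence}, $\W m$ becomes a twisted Heisenberg module. Since $g$ preserves $v_0$, we have $h_nm=0$ for $n>0$. For $n_i\in\Z$ we also get $S_{i,n_i}m=(I_{i,n_i}(a)+h^i_0+\kappa_i)m$. So $h_0m=(h,\eta)m$, and $\W m\cong\mathbb F_\eta$.
\end{proof}

\subsection{Main theorem}

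Theorem \ref{thm_equivalence} identifies the twisted modules with direct sums of the modules \eqref{eq_BK}. Lemma \ref{lm_Wh} identifies their Fock summands as $\W$-modules. Together they prove:

\begin{theorem}\label{thm_main}
Let $\g$ be simple and simply-laced, and let $p\geq\max(2,h^\vee-1)$. Let $\nabla$ be isoclinic of slope $r>0$, with normal form $\partial_t-a$ as in Lemma \ref{lm_normal}. The category of $\nabla$-twisted $\W_p(\g)$-modules is semisimple, and its simple objects $M_\lambda$ are indexed by $\lambda\in(P/pQ)^w$. There is $\eta_0\in\h^w$ such that, over the principal W-algebra,
$$M_\lambda\cong\bigoplus_{\eta\in\pi(\lambda+pQ)}\Wh\Big(a+\frac{\eta+\eta_0}{t}\Big)^{\oplus k_w}.$$
These Whittaker modules are irreducible and pairwise non-isomorphic.
\end{theorem}

The shift $\eta_0$ affects only the eigenvalues of the modes $S_{i,n_i}$, and it vanishes if $\h^w=0$. For integer slope we have $w=1$, $k_w=1$ and $g=1$, so the eigenvalues on $\mathbb F_\eta$ are explicit. They are the coefficients of the series obtained from $S_i\in\F_0$ by the substitution
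\begin{equation}\label{eq_Miura}
h_{-n-1}\longmapsto\tfrac1{n!}\,\partial_t^n(h,\,a+\eta/t).
\end{equation}

\subsection{Examples}\label{sec_examples}

For $\g=\sl_2$ write $a=\operatorname{diag}(\mathsf a,-\mathsf a)$. Then $P/pQ=\Z/2p$, and $\W$ is the Virasoro vertex algebra of central charge $1-6(p-1)^2/p$. Either $r\in\Z$ and $w=1$, or $r\in\frac12+\Z$ and $w=-1$. In both cases $k_w=1$. Theorem \ref{thm_main} and \eqref{eq_Miura} give:

\begin{corollary}\label{cor_triplet}
Let $p\geq2$ and let $\nabla$ be any irregular $\sl_2$-connection. Every $\nabla$-twisted module of the triplet algebra $\W_p(\sl_2)$ is a direct sum of simple ones.
\begin{enumerate}[a)]
\item If $r\in\Z$, there are $2p$ simple modules $M_j$, $j\in\Z/2p$. The module $M_j$ is a direct sum of irreducible universal Whittaker modules with generators $m_k$, $k\in j+2p\Z$. For $n\geq r$, the eigenvalue of $L_n$ on $m_k$ is the coefficient of $t^{-n-2}$ in
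$$\frac1p\Big(\mathsf a+\frac k{2t}\Big)^2-\frac{p-1}{p}\,\partial_t\Big(\mathsf a+\frac k{2t}\Big).$$
\item If $r\notin\Z$, there are two simple modules. Over the Virasoro algebra, both are the irreducible universal Whittaker module whose eigenvalue of $L_n$, $n>r$, is the coefficient of $t^{-n-2}$ in $\mathsf a^2/p$.
\end{enumerate}
\end{corollary}

\begin{example}[Symplectic fermions]
Let $p=2$. A twisted module of the symplectic fermions restricts to a twisted module of their even part $\W_2(\sl_2)$. So it is a direct sum of irreducible Whittaker modules, for every irregular connection.

Let $r\in\Z$. The fermions embed into the lattice superalgebra $\bigoplus_{\mu\in P}\F_\mu$, and $\Sigma_a$ turns this space into a twisted module. It restricts to $M_0\oplus M_2$. The fermions exchange the two summands, so the module is simple.

For $r=1$ it is the simple induced module of \cite{FL24}, since it contains a vector killed by the mutually anticommuting positive modes. With $\mathsf a=\xi t^{-2}+\varepsilon t^{-1}$ we find one Whittaker module for each $n\in\Z$, with
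$$L_2=\tfrac12\xi^2,\qquad L_1=\xi(n+\varepsilon).$$
This is the main theorem of \cite{FL24}. Its arXiv version prints $\varepsilon/2$ in place of $\varepsilon$. The Sugawara formula in Lemma 4.3 there gives the constant $c_1=\xi\varepsilon$, in agreement with our value.
\end{example}

\begin{example}[Coxeter slopes]
Let $r$ have denominator $h^\vee$. Then $w$ is a Coxeter element, so $\h^w=0$ and $(1-w)P=Q$. Hence $(P/pQ)^w=pP/pQ$ and $k_w=1$. There are $|P/Q|$ simple twisted modules, independently of $p$. Each of them stays irreducible over the principal W-algebra, where it is $\Wh(a)$.
\end{example}

\begin{thebibliography}{BBCCN18}
\bibitem[ALPY19]{ALPY19} D. Adamovi\'c, C. H. Lam, V. Pedi\'c Tomi\'c, N. Yu, \emph{On irreducibility of modules of Whittaker type for cyclic orbifold vertex algebra}, arXiv:1811.04649.
\bibitem[AM08]{AM08} D. Adamovi\'c, A. Milas, \emph{On the triplet vertex algebra $\mathcal W(p)$}, Adv. Math. 217 (2008).
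\bibitem[AY26]{AY26} D. Adamovi\'c, N. Yu, \emph{Whittaker modules for the principal W-algebra $\mathcal W^k(\sl_3)$ via free field realizations}, arXiv:2611.01428.
\bibitem[Ar15]{Ar15} T. Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of W-algebras}, Int. Math. Res. Not. (2015).
\bibitem[BV83]{BV83} D. Babbitt, V. Varadarajan, \emph{Formal reduction theory of meromorphic differential equations: a group theoretic view}, Pacific J. Math. 109 (1983).
\bibitem[Bak16]{Bak16} B. Bakalov, \emph{Twisted logarithmic modules of vertex algebras}, Comm. Math. Phys. 345 (2016).
\bibitem[BK04]{BK04} B. Bakalov, V. Kac, \emph{Twisted modules over lattice vertex algebras}, in: Lie theory and its applications in physics V (2004), arXiv:math/0402315.
\bibitem[BGS26]{BGS26} M. Bershtein, A. Grigorev, A. Shchechkin, \emph{$(1,k)$ CFT and RH problem with the $c=-2$ case}, arXiv:2607.18120.
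\bibitem[BBCCN18]{BBCCN18} G. Borot, V. Bouchard, N. Chidambaram, T. Creutzig, D. Noshchenko, \emph{Higher Airy structures, W algebras and topological recursion}, arXiv:1812.08738.
\bibitem[FL22]{FL22} B. Feigin, S. Lentner, \emph{Vertex algebras with big center and a Kazhdan--Lusztig correspondence}, arXiv:2210.13337.
\bibitem[FL24]{FL24} B. Feigin, S. Lentner, \emph{Twisted vertex algebra modules for irregular connections: A case study}, arXiv:2411.16272.
\bibitem[FL25]{FL25} B. Feigin, S. Lentner, \emph{Coupling a vertex algebra to a large center}, arXiv:2504.12808.
\bibitem[FT10]{FT10} B. Feigin, I. Tipunin, \emph{Logarithmic CFTs connected with simple Lie algebras}, arXiv:1002.5047.
\bibitem[GT12]{GT12} D. Gaiotto, J. Teschner, \emph{Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories}, J. High Energy Phys. (2012).
\bibitem[Iw26]{Iw26} T. Iwane, \emph{Connection-twisted modules and logarithmic twisted modules of vertex algebras}, arXiv:2611.15148.
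\bibitem[JY23]{JY23} K. Jakob, Z. Yun, \emph{A Deligne--Simpson problem for irregular $G$-connections over $\mathbb P^1$}, arXiv:2301.10967.
\bibitem[LGZ11]{LGZ11} R. L\"u, X. Guo, K. Zhao, \emph{Irreducible modules over the Virasoro algebra}, Doc. Math. 16 (2011).
\bibitem[MP94]{MP94} A. Moy, G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).
\bibitem[OW09]{OW09} M. Ondrus, E. Wiesner, \emph{Whittaker modules for the Virasoro algebra}, J. Algebra Appl. 8 (2009).
\bibitem[Sug21]{Sug21} S. Sugimoto, \emph{On the Feigin--Tipunin conjecture}, Selecta Math. 27 (2021), arXiv:2004.05769.
\bibitem[Sug23]{Sug23} S. Sugimoto, \emph{Simplicity of higher rank triplet W-algebras}, Int. Math. Res. Not. (2023), arXiv:2105.00638.
\bibitem[Ta20]{Ta20} K. Tanabe, \emph{Simple weak modules for some subalgebras of the Heisenberg vertex algebra and Whittaker vectors}, Algebr. Represent. Theory 23 (2020).
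\end{thebibliography}

\end{document}
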